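\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[square]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\tilde}{\widetilde}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\skel}{Skel}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\slk}{s-link}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cross}{Cross}
\DeclareMathOperator{\lead}{lead}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The possible homology of complements of skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
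The complements of the skeletons of a polytopal complex are tied to the links of its faces by a long exact sequence due to Rowlands. We determine, in every dimension, exactly which patterns of zero and non-zero groups and maps these sequences can have, and we realise every pattern with a flag simplicial complex. For the ranks in the simplicial case, we give a necessary condition and a sufficient condition that differ only by a factor depending on the dimension. It follows that the Leray property can be tested in a single homological degree and stackedness by a single group, and that the criteria for Leray and Cohen--Macaulay complexes can be shortened no further. We also obtain the classification for CAT(0) cubical complexes, by showing that such a complex has the same long exact sequences as its crossing complex.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A polytopal complex can be examined locally, through the links of its faces, or globally, through spaces made of many faces at once. Several well-studied classes, including Cohen--Macaulay and Leray complexes, are defined in local terms, and one would like to know how their local structure shows up globally.

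\citet{Rowlands} approached this question through \emph{co-skeletons}, the spaces left when a skeleton is removed. The main theorem of that paper is a long exact sequence connecting two consecutive co-skeletons with the links of the faces between them. It yields characterisations of Cohen--Macaulay complexes, Leray complexes and stacked balls, which in turn allow a CAT(0) cubical complex to be compared with its crossing complex. For simplicial complexes, the same homology groups had been studied by \citet{Dao}, who used them to compute the depth and the $f$-vector, and by \citet{Holmes-Lyle}, who related them to Serre's conditions.

In this paper we ask which long exact sequences actually arise. If the faces of a complex are added in order of increasing codimension, then homology classes appear and later disappear. The lifetime of a class of degree $i$ is an interval, called an \emph{$i$-bar}, and the bars record the ranks of all the groups and maps in the sequences. We find a constraint that exactness does not impose: \emph{for $i \geq 1$, no $i$-bar can begin until some $(i-1)$-bar has ended.} Our main theorem says that this is the only constraint on the set of bars, in each dimension, and that the answer is the same for flag simplicial complexes as for all polytopal complexes.

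The theorem also counts bars. In a $d$-dimensional simplicial complex, the ratio of the number of $i$-bars begun to the number of $(i-1)$-bars ended is at most $\binom{d+1}{\lfloor (d+1)/2 \rfloor} - 1$, and this constant is best possible. Conversely, any list of bars for which these ratios are small enough, in terms of $d$ alone, is realised exactly. We do not close the gap between these two conditions: an exact answer would decide which finite projective planes exist (Remark~\ref{thm:planes}).

The closest earlier construction is that of \citet{Carey-Katzman}, who built squarefree monomial ideals with pure resolutions of every degree type. In our language, they realise one interval in each degree, with each interval starting exactly where the previous one ends. We borrow their thickening operation, and their strategy of working downwards from the top degree. The new step is to thicken along a higher-dimensional spanning tree, which opens gaps between the bars.

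Section~\ref{sec:preliminaries} fixes our notation. In Section~\ref{sec:general} we state the main result (Theorem~\ref{thm:main}) and prove the constraints, and in Section~\ref{sec:construction} we construct the complexes. Section~\ref{sec:families} returns to Rowlands's three characterisations: we reduce the Leray criterion from $\binom{d-r+2}{2}$ groups to $d-r+1$ and the stackedness criterion to one group, and we show that the Leray and Cohen--Macaulay criteria are then optimal (Proposition~\ref{thm:CM}, Theorem~\ref{thm:Leray} and Corollary~\ref{thm:stacked}). Section~\ref{sec:CAT(0)} treats CAT(0) cubical complexes (Theorem~\ref{thm:CAT(0)}).

\section{Preliminaries} \label{sec:preliminaries}

Our conventions mostly follow \citet{Rowlands}, except that we work with posets and index by codimension.

\subsection{Polytopal complexes}

A \emph{polytopal complex} $X$ is a finite set of polytopes, closed under taking faces, any two of which meet in a common face. We regard $X$ as a poset under inclusion, containing the empty face, and we assume that $d \coloneqq \dim X \geq 0$. Maximal faces are \emph{facets}. The \emph{codimension} of a face is $\codim \sigma \coloneqq d - \dim \sigma$, so that $\codim \emptyset = d+1$. A simplicial complex is \emph{flag} if every clique of its graph is a face.

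An \emph{upper set} is a set $W \subseteq X$ such that every face containing a member of $W$ lies in $W$. Examples are the \emph{link} $\lk \sigma \coloneqq \{\tau \in X : \tau \supsetneq \sigma\}$, the \emph{$k$th co-skeleton} $\skel^c_k X \coloneqq \{\sigma \in X : \dim \sigma > k\}$, and the sets
\begin{equation*}
G_t = G_t(X) \coloneqq \{\sigma \in X : \codim \sigma \leq t\}, \qquad -1 \leq t \leq d+1.
\end{equation*}
Thus $G_t = \skel^c_{d-t-1} X$ for $t \leq d$. The set $G_{-1}$ is empty, and $G_{d+1}$ has a least element. In a simplicial complex, $\lk \sigma$ is isomorphic to the poset of non-empty faces of the usual simplicial link, which we write as $\slk \sigma$.

\subsection{Topology}

The topology of a poset is that of its order complex. An upper set of non-empty faces is homotopy equivalent to the union of the relative interiors of its members \citep[Lemma~70.1]{Munkres}, so our links and co-skeletons have the same homology as Rowlands's. The poset $G_t$ has dimension at most $t$, and $G_{d+1}$ is contractible.

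Homology has coefficients in $R$, a field or $\mathbb Z$, and the empty poset has $\tilde H_{-1} = R$. \emph{Acyclic} means that all reduced integral homology vanishes. A face is \emph{essential} if its link is not acyclic; in particular, facets are essential.

We use three standard facts. First, an order-preserving map $f \colon P \to P$ with $f(x) \leq x$ for all $x$, or $f(x) \geq x$ for all $x$, is homotopic to the identity. Second, an order-preserving map $f \colon P \to Q$ is a homotopy equivalence if $f^{-1}(Q_{\geq y})$ is contractible for all $y \in Q$ \citep[\S 1]{Quillen}. Third, suppose that $L$ is a simplicial \emph{homology $n$-sphere}, meaning that the link of each face $\gamma$, including $\emptyset$, has the integral homology of $S^{n - \#\gamma}$, where $n = \dim L$. Then deleting a vertex from $L$ leaves an acyclic complex. (Apply Mayer--Vietoris, noting that the fundamental cycle of $L$ restricts to that of the link of the vertex.)

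\begin{lma} \label{thm:add-face}
If $\sigma$ is a minimal element of an upper set $W$, there is a long exact sequence
\begin{equation*}
\dotsb \to \tilde H_i(\lk \sigma) \to \tilde H_i(W \setminus \{\sigma\}) \to \tilde H_i(W) \to \tilde H_{i-1}(\lk \sigma) \to \dotsb.
\end{equation*}
Consequently, if two upper sets contain the same essential faces, then the inclusions of their intersection into both are isomorphisms on homology.
\end{lma}

\begin{proof}
The order complex of $W$ is obtained from that of $W \setminus \{\sigma\}$ by attaching a cone over $\lk \sigma$. For the second statement, add the missing faces to the intersection one by one, in order of decreasing dimension. None of them is essential.
\end{proof}

Attaching the cones for all faces of codimension $t$ at once gives Rowlands's theorem, together with the extra case $t = d+1$.

\begin{thm}[{\citep[Theorem~4.1]{Rowlands}}] \label{thm:LES}
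For $0 \leq t \leq d+1$, the long exact sequence of the pair $(G_t, G_{t-1})$ has the form
\begin{equation*}
\dotsb \to \bigoplus_{\codim \sigma = t} \tilde H_i(\lk \sigma) \to \tilde H_i(G_{t-1}) \to \tilde H_i(G_t) \to \bigoplus_{\codim \sigma = t} \tilde H_{i-1}(\lk \sigma) \to \dotsb.
\end{equation*}
\end{thm}

\section{First results about barcodes} \label{sec:general}

Let $R$ be a field. For each $i \geq 0$, the sequence
\begin{equation*}
0 = \tilde H_i(G_{-1}) \to \tilde H_i(G_0) \to \dotsb \to \tilde H_i(G_{d+1}) = 0
\end{equation*}
is a direct sum of sequences that equal $R$ on an interval $[a,b)$, with identity maps, and vanish elsewhere. The multiset of intervals is unique \citep{Zomorodian-Carlsson}. We call an interval $[a,b)$ with integers $0 \leq a < b \leq d+1$, labelled by a degree $i \geq 0$, an \emph{$i$-bar}. The multiset of bars arising from $X$ is its \emph{barcode}.

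The barcode describes Theorem~\ref{thm:LES} completely. The dimension of $\tilde H_i(G_t)$ is the number of $i$-bars containing $t$, and the kernel and cokernel of $\tilde H_i(G_{t-1}) \to \tilde H_i(G_t)$ count the $i$-bars with $b = t$ and with $a = t$ respectively. So the set of distinct bars tells us which groups and maps vanish. For any multiset of bars, put
\begin{equation*}
A_i(t) \coloneqq \#\{\text{$i$-bars $[a,b)$ with $a \leq t$}\}, \qquad B_i(t) \coloneqq \#\{\text{$i$-bars $[a,b)$ with $b \leq t$}\}.
\end{equation*}
For the barcode of $X$ and $t \geq 0$, exactness gives
\begin{equation} \label{eq:count}
\sum_{\sigma \in G_t} \dim \tilde H_{i-1}(\lk \sigma) =
\begin{cases} A_i(t) + B_{i-1}(t) & \text{if $i \geq 1$,} \\ A_0(t) + 1 & \text{if $i = 0$.} \end{cases}
\end{equation}

We can now state the main theorem.

\begin{thm} \label{thm:main}
Fix a dimension $d \geq 0$ and a field $R$.
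\begin{enumerate}[(a)]
\item Let $X$ be a $d$-dimensional polytopal complex in which no polytope has more than $w$ pairwise incomparable faces. Then its barcode satisfies
\begin{equation*}
A_i(t) \leq (w-1) \, B_{i-1}(t) \qquad \text{for all $i \geq 1$ and all $t$.}
\end{equation*}
For simplicial complexes this holds with $w = \binom{d+1}{\lfloor (d+1)/2 \rfloor}$, and if $d \geq 1$ it holds with no smaller constant.
\item There is a constant $c_d$, depending only on $d$, such that every finite multiset of bars satisfying
\begin{equation*}
c_d \, A_i(t) \leq B_{i-1}(t) \qquad \text{for all $i \geq 1$ and all $t$}
\end{equation*}
is the barcode of a $d$-dimensional flag simplicial complex.
\item A set $S$ of bars is the set of distinct bars of some $d$-dimensional polytopal complex if and only if, for every $i$-bar $[a,b)$ in $S$ with $i \geq 1$, there is an $(i-1)$-bar $[a',b')$ in $S$ with $b' \leq a$. In that case the complex can be chosen to be flag and simplicial.
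\end{enumerate}
\end{thm}

The rest of this section concerns the constraints. We start with a qualitative version that also holds over $\mathbb Z$.

\begin{lma} \label{thm:descent}
Let $R$ be a field or $\mathbb Z$, and let $i \geq 0$. Each of the following statements implies the next:
\begin{enumerate}[(i)]
\item $\tilde H_{i+1}(G_t) \neq 0$;
\item $\tilde H_i(\lk \sigma) \neq 0$ for some $\sigma \in G_t$;
\item $\tilde H_i(G_{t'}) \neq 0$ for some $t' < t$.
\end{enumerate}
\end{lma}

\begin{proof}
Build $G_t$ from the empty set one face at a time. If (ii) fails, Lemma~\ref{thm:add-face} shows that every step is surjective on $\tilde H_{i+1}$, so (i) fails.

Now assume (ii), and choose $\sigma$ of least possible codimension, say $t'+1$. Then $\lk \sigma \subseteq G_{t'}$, and $\tilde H_i(\lk \tau) = 0$ for all $\tau \in G_{t'}$. If we build $G_{t'}$ from $\lk \sigma$ one face at a time, every step is therefore injective on $\tilde H_i$. Hence $\tilde H_i(\lk \sigma)$ embeds in $\tilde H_i(G_{t'})$.
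\end{proof}

To count bars we use a small chain complex. It is the minimal projective resolution of the constant representation of the poset, a standard analogue of the minimal free resolution of a monomial ideal. We include the construction for completeness.

\begin{lma} \label{thm:minimal}
Let $R$ be a field. There is a chain complex $F$ with $F_{-1} = R$ and $F_i = \bigoplus_{\sigma \in X} V_{i,\sigma}$ for $i \geq 0$, with the following properties.
\begin{enumerate}[(i)]
\item For every upper set $W$, the sum $F(W)$ of $F_{-1}$ and the spaces $V_{i,\sigma}$ with $\sigma \in W$ is a subcomplex, and its homology is $\tilde H_*(W)$.
\item The boundary map takes $V_{i,\sigma}$ isomorphically onto a complement of the boundaries in the space of $(i-1)$-cycles of $F(\lk \sigma)$. In particular, $V_{i,\sigma} \cong \tilde H_{i-1}(\lk \sigma)$.
\end{enumerate}
\end{lma}

\begin{proof}
Take (ii) as the definition of $V_{i,\sigma}$, treating the faces in order of decreasing dimension. Then each $F(W)$ is a subcomplex, and each $F(X_{\geq \sigma})$ is exact.

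Let $\tilde C(W)$ be the augmented chain complex of the order complex of $W$. Define a chain map $f \colon F \to \tilde C(X)$ recursively: it is the identity in degree $-1$, and for $v \in V_{i,\sigma}$, the chain $f(v)$ is the cone with apex $\sigma$ over the cycle $f(\partial v)$. This map takes $F(W)$ into $\tilde C(W)$, and we show by induction on $\#W$ that the restriction is a quasi-isomorphism. This is clear if $W$ is empty. Otherwise, let $\sigma$ be minimal in $W$. Then $F(W) = F(W \setminus \{\sigma\}) + F(X_{\geq \sigma})$, and the two summands intersect in $F(\lk \sigma)$. The same holds for $\tilde C$, and $\tilde C(X_{\geq \sigma})$ is exact too. The five lemma, applied to the two Mayer--Vietoris sequences, completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $t \geq 0$, and let $\rho_i$ be the rank of $\partial$ on $F_i(G_t)$. The dimension of $F_i(G_t)$ is given by \eqref{eq:count}, and
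\begin{equation*}
A_i(t) - B_i(t) = \dim \tilde H_i(G_t) = \dim F_i(G_t) - \rho_i - \rho_{i+1}.
\end{equation*}
Since $\rho_0 = 1$, induction gives $\rho_i = B_{i-1}(t)$ for $i \geq 1$. It therefore suffices to prove that $\dim F_i(G_t) \leq w \rho_i$ for $i \geq 1$.

We compare leading terms, as in the theory of Gr\"obner bases. Choose a basis of each $V_{i-1,\tau}$, and totally order the resulting basis of $F_{i-1}$. For a subspace $M \subseteq F_{i-1}$, let $\lead(M)$ be the set of basis elements that are leading terms of non-zero vectors in $M$, so that $\#\lead(M) = \dim M$. For $\sigma \in G_t$, put
\begin{equation*}
J_\sigma \coloneqq \lead\big(\partial F_i(X_{\geq \sigma})\big) \setminus \lead\big(\partial F_i(\lk \sigma)\big).
\end{equation*}
By Lemma~\ref{thm:minimal}(ii), $\#J_\sigma = \dim V_{i,\sigma}$. Every $J_\sigma$ lies in $\lead(\partial F_i(G_t))$, a set of size $\rho_i$.

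Consider one element $e$ of this set, say $e \in V_{i-1,\tau}$. If $e \in J_\sigma$, then $\sigma \subseteq \tau$. Also, if $\sigma \subsetneq \sigma'$, then $X_{\geq \sigma'} \subseteq \lk \sigma$, so $J_\sigma$ and $J_{\sigma'}$ are disjoint. The faces $\sigma$ with $e \in J_\sigma$ are thus pairwise incomparable faces of $\tau$, and there are at most $w$ of them. Summing over $e$ gives $\dim F_i(G_t) \leq w \rho_i$.

For simplicial complexes, Sperner's theorem gives $w = \binom{d+1}{n}$ with $n \coloneqq \lfloor (d+1)/2 \rfloor$. To see that this is sharp for $d \geq 1$, take a prime $q > d+1$. On the vertex set $\{1, \dotsc, d+1\} \times \mathbb F_q$, let the facets be the graphs of the $q^{n+1}$ polynomials of degree at most $n$. There are $wq^n$ faces with $n$ vertices, and the simplicial link of each consists of $q$ disjoint non-empty simplices. With $t = d+1-n$, equation \eqref{eq:count} gives $A_1(t) + B_0(t) \geq wq^n(q-1)$, while $B_0(t) \leq A_0(t) < q^{n+1}$. Now let $q \to \infty$.
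\end{proof}

\section{The key construction} \label{sec:construction}

In this section all complexes are simplicial, and homology is integral. We will reshape the barcode of a sphere by thickening it repeatedly, and we first describe the property that allows the process to continue.

Let $W$ be an upper set. A \emph{free pair} of $W$ is a pair of faces $\alpha \subset \beta$ in $W$, differing by one vertex, such that $\alpha$ and $\beta$ are the only members of $W$ contained in $\beta$. Deleting a free pair leaves an upper set. We call $W$ \emph{collapsible} if successive deletions of free pairs reduce it to a single facet. This is ordinary collapsibility with the order reversed, and the next lemma is the familiar element matching of discrete Morse theory. To \emph{toggle} a vertex $x$ in a face is to add $x$ if it is absent, and remove it if it is present.

\begin{lma} \label{thm:toggle}
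Let $W$ be an upper set, and let $Z \subseteq W$ be closed downwards in $W$ and closed under toggling a vertex $x$. Then $Z$ can be removed from $W$ by deleting free pairs.
\end{lma}

\begin{proof}
Delete the pairs $\gamma \subset \gamma \cup \{x\}$ of $Z$ in order of increasing size. Any other member of $W$ contained in $\gamma \cup \{x\}$ lies in a smaller pair of $Z$, so it has already gone.
\end{proof}

Let $0 \leq m \leq \dim \Delta$, and let $E$ be the set of essential faces of $\Delta$ of codimension at most $m$. We say that $\Delta$ is \emph{$m$-tame} if:
\begin{itemize}
\item $E$ is an upper set, and the link of each $\sigma \in E$ has the homology of $S^{\codim \sigma - 1}$; and
\item there is a set $K \subseteq E$ of faces of codimension $m$ such that $E \setminus K$ is collapsible.
\end{itemize}
For $m = 1$, for example, $E \setminus K$ is a spanning tree of the dual graph.

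\begin{lma} \label{thm:tame}
Suppose $\Delta$ is $m$-tame. Then $E \setminus K$ is acyclic. Moreover, for $0 \leq t \leq m$, the complex $\Delta$ is $t$-tame, and $\tilde H_*(G_t)$ is free and concentrated in degree $t$.
\end{lma}

\begin{proof}
Let $\alpha \subset \beta = \alpha \cup \{v\}$ be a free pair of an upper set $W \subseteq E$. Sending $\beta$ to $\alpha$ retracts $W$ onto $W \setminus \{\beta\}$, so removing $\beta$ preserves the homotopy type. Then $\alpha$ is minimal, and the poset above it is $\lk \alpha \setminus \{\beta\}$. By removing $v$ from every face, we see that this poset is homotopy equivalent to the homology sphere $\slk \alpha$ with the vertex $v$ deleted, which is acyclic. So deleting a free pair preserves homology, and $E \setminus K$ is acyclic. By Lemma~\ref{thm:add-face}, the reduced homology of $E$, and hence of $G_m$, is $\mathbb Z^{\#K}$ in degree $m$ and zero elsewhere.

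It remains to show that $\Delta$ is $(m-1)$-tame if $m \geq 1$. Fix a collapse of $E \setminus K$, and let $K'$ be the set of faces of codimension $m-1$ that are paired with faces of codimension $m$. The other pairs, taken in the same order, collapse $(E \cap G_{m-1}) \setminus K'$.
\end{proof}

Now let $U$ be any upper set of a simplicial complex $\Delta$. Introduce a new vertex $u_\sigma$ for each $\sigma \in U$. The \emph{thickening} $\phi_U(\Delta)$ is the simplicial complex with faces
\begin{equation*}
(\tau; C) \coloneqq \tau \cup \{u_\sigma : \sigma \in C\},
\end{equation*}
where $\tau \in \Delta$ and $C$ is a chain in $U$, possibly empty, whose members all contain $\tau$. For $U = G_m$, this is the operation $\phi_{m+1}$ of \citet{Carey-Katzman}. The conditions on $C$ involve only pairs of vertices, so $\phi_U(\Delta)$ is flag whenever $\Delta$ is. If $U$ contains a face of top dimension, then $\dim \phi_U(\Delta) = \dim \Delta + 1$.

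For example, let $\Delta$ be a cycle, and let $U$ consist of all its edges and all but one of its vertices. Then $\phi_U(\Delta)$ is a triangulated annulus, pinched at the omitted vertex. Its dual graph is a path, so the $1$-bar has moved from $[1,2)$ to $[2,3)$.

\begin{lma} \label{thm:links}
Let $\Delta$ be $d$-dimensional, and let $U$ be a non-empty upper set of non-empty faces, such that the link of each $\sigma \in U$ has the homology of $S^{\codim \sigma - 1}$. Let $\gamma = (\tau; C)$ be a face of $\phi_U(\Delta)$.
\begin{enumerate}[(i)]
\item If $\tau \notin U$ and $C = \emptyset$, then $\lk \gamma$ is homotopy equivalent to the link of $\tau$ in $\Delta$.
\item If $\tau \in U$ and $C \neq \emptyset$, then $\lk \gamma$ has the homology of $S^{\codim \gamma - 1}$.
\item In the other two cases, $\lk \gamma$ is contractible.
\end{enumerate}
\end{lma}

\begin{proof}
We need two observations about an arbitrary complex $L$ with an upper set $V$. If $\emptyset \notin V$, then $\phi_V(L)$ deformation retracts onto $L$. Indeed, add the vertices $u_\sigma$ in order of decreasing $\dim \sigma$; each is coned to the join of the non-empty simplex $\sigma$ with the order complex of $V_{> \sigma}$, and this join is contractible. If $\emptyset \in V$, then $V = L$, and $\phi_V(L)$ is homeomorphic to a cone with base $L$. Indeed, the faces avoiding $u_\emptyset$ form the standard triangulation of $L \times [0,1]$ with $L$ at one end and its barycentric subdivision at the other, and $u_\emptyset$ cones off the second end.

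If $C = \emptyset$, then $\slk \gamma = \phi_V(L)$, where $L$ is the simplicial link of $\tau$ in $\Delta$ and $V = \{\sigma \setminus \tau : \tau \subseteq \sigma \in U\}$. Since $\emptyset \in V$ exactly when $\tau \in U$, the observations settle both cases.

Suppose instead that $C = \{\sigma_1 \subset \dotsb \subset \sigma_r\}$ with $r \geq 1$. Then $\slk \gamma$ is the join of a complex $\Phi$ with the order complexes of the open intervals $(\sigma_j, \sigma_{j+1})$ and of $\Delta_{> \sigma_r}$. Here $\Phi = \{\emptyset\}$ if $\tau = \sigma_1$. Otherwise $\Phi = P \cup \phi_V(\partial P)$, where $P$ is the simplex on $\sigma_1 \setminus \tau$ and $V = \{\sigma \setminus \tau : \sigma \in U, \ \tau \subseteq \sigma \subsetneq \sigma_1\}$.

If $\tau \notin U$, then $\tau \neq \sigma_1$ and $\Phi$ deformation retracts onto $P$, so the join is contractible. If $\tau \in U$, then $\Phi$ is a sphere of dimension $\#\sigma_1 - \#\tau - 1$. The interval $(\sigma_j, \sigma_{j+1})$ is a sphere of dimension $\#\sigma_{j+1} - \#\sigma_j - 2$, and $\Delta_{> \sigma_r}$ has the homology of a sphere of dimension $d - \#\sigma_r$. So the join has the homology of a sphere of dimension $d + 1 - \#\tau - r = \codim \gamma - 1$.
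\end{proof}

The next proposition says that thickening inserts one term into the sequence of homology groups, and that we may choose this term to be a repeat or a zero.

\begin{prop} \label{thm:thicken}
Let $\Delta$ be $m$-tame, let $U$ be either $E$ or $E \setminus K$, and put $\Delta' \coloneqq \phi_U(\Delta)$. Then $\Delta'$ is $m$-tame. Writing $H^{(t)} \coloneqq \tilde H_*(G_t(\Delta))$, the sequence $\tilde H_*(G_m(\Delta')) \to \tilde H_*(G_{m+1}(\Delta')) \to \dotsb$ is isomorphic to
\begin{align*}
H^{(m)} \xrightarrow{\ \mathrm{id}\ } H^{(m)} \to H^{(m+1)} \to \dotsb & \qquad \text{if $U = E$,} \\
0 \longrightarrow H^{(m)} \to H^{(m+1)} \to \dotsb & \qquad \text{if $U = E \setminus K$.}
\end{align*}
\end{prop}

\begin{proof}
For an upper set $W \subseteq U$ of $\Delta$, define an upper set of $\Delta'$ by
\begin{equation*}
W' \coloneqq \{(\tau; C) : \tau \in W, \ C \neq \emptyset\}.
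\end{equation*}
By Lemma~\ref{thm:links}, the essential faces of $\Delta'$ are the members of $U'$, which have codimension at most $m$, and the essential faces $\tau \notin U$ of $\Delta$. The latter have codimension at least $m$ in $\Delta$, and one more than that in $\Delta'$. So $U'$ satisfies the first condition for $m$-tameness.

For the second condition, suppose first that $U = E$. Delete from $U'$ the faces $(\tau; \{\tau\})$ with $\tau \in K$, which have codimension $m$. For each $\tau \in K$, the remaining faces $(\tau; C)$ form a set that is closed downwards and closed under toggling $u_\tau$, so Lemma~\ref{thm:toggle} removes them. This leaves $(E \setminus K)'$. For either choice of $U$, it is thus enough to show that $(E \setminus K)'$ is collapsible.

Let $\alpha \subset \beta = \alpha \cup \{v\}$ be a free pair of an upper set $W \subseteq U$. We pass from $W'$ to $(W \setminus \{\alpha, \beta\})'$ by removing three batches, in this order:
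\begin{enumerate}
\item the faces $(\alpha; C)$ and $(\beta; C)$ with $\emptyset \neq C \subseteq \Delta_{\geq \beta}$, by toggling $v$;
\item the faces $(\alpha; C)$ with $\alpha \in C$ and $C \setminus \{\alpha\} \subseteq \Delta_{\geq \beta}$, by toggling $u_\beta$;
\item the faces $(\alpha; C)$ with $C \setminus \{\alpha\} \not\subseteq \Delta_{\geq \beta}$, by toggling $u_\alpha$.
\end{enumerate}
Each batch is closed under its toggle. Since $\alpha$ and $\beta$ are the only members of $W$ inside $\beta$, each batch is also closed downwards in what remains, so Lemma~\ref{thm:toggle} applies. Following a collapse of $E \setminus K$ to a facet $\sigma$, we collapse $(E \setminus K)'$ to the facet $(\sigma; \{\sigma\})$. Hence $\Delta'$ is $m$-tame.

Now let $t \geq m$, and put $W_t \coloneqq G_{t-1}(\Delta) \cup U$. The upper set $\{(\tau; C) : \tau \in W_t\}$ of $\Delta'$ is homotopy equivalent to $W_t$, by the retraction $(\tau; C) \mapsto (\tau; \emptyset)$. It has the same essential faces as $G_t(\Delta')$, namely $U'$ and the essential faces of $\Delta$ in $G_{t-1}(\Delta) \setminus U$. So Lemma~\ref{thm:add-face} gives isomorphisms $\tilde H_*(G_t(\Delta')) \cong \tilde H_*(W_t)$, which commute with the inclusions as $t$ grows. For $t > m$ we have $W_t = G_{t-1}(\Delta)$. Finally, the set of essential faces in $W_m$ is $U$. If $U = E$, the inclusion $W_m \subseteq G_m(\Delta)$ is therefore an isomorphism on homology, and if $U = E \setminus K$, then $W_m$ is acyclic by Lemma~\ref{thm:tame}.
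\end{proof}

We also need three elementary operations.

\begin{lma} \label{thm:elementary}
The following operations preserve flagness, and have the stated effect on the sequence $\tilde H_*(G_0) \to \tilde H_*(G_1) \to \dotsb$, continued by zeros.
\begin{enumerate}[(i)]
\item Taking a cone raises the dimension by one, and leaves the sequence unchanged.
\item Attaching a simplex spanned by a face of top dimension and $a$ new vertices raises the dimension by $a$, and puts $a$ zeros in front of the sequence.
\item Glueing two $d$-dimensional complexes along one $d$-face gives the direct sum of their sequences.
\end{enumerate}
\end{lma}

\begin{proof}
Flagness is clear. For (i), adding the apex to every face retracts $G_t$ of the cone onto a copy of $G_t(\Delta)$, for $t \leq \dim \Delta + 1$. For (ii), if $t < a$ then the new $G_t$ has a greatest element. If $t \geq a$, its order complex is the union of those of $G_{t-a}(\Delta)$ and of $G_t$ of the new simplex, and both the second piece and the intersection have a greatest element. In (iii), the two pieces of $G_t$ again intersect in a poset with a greatest element. Mayer--Vietoris finishes both cases.
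\end{proof}

A \emph{ladder} is a sequence $I_0, \dotsc, I_p$, where $I_i = [a_i, b_i)$ is an $i$-bar and $b_{i-1} \leq a_i$ for $1 \leq i \leq p$. We say that $\Delta$ \emph{realises} the ladder if:
\begin{itemize}
\item for $i \geq 0$, the group $\tilde H_i(G_t)$ is free, and is non-zero exactly when $i \leq p$ and $t \in I_i$;
\item the map $\tilde H_i(G_{t-1}) \to \tilde H_i(G_t)$ is an isomorphism whenever $t-1$ and $t$ lie in $I_i$; and
\item $\tilde H_p(G_t) \cong \mathbb Z$ for $t \in I_p$.
\end{itemize}
The barcode of $\Delta$ is then the same over every field. It consists of one copy of $I_p$ and a positive number of copies of each other $I_i$.

\begin{prop} \label{thm:ladder}
Every ladder with $b_p \leq d+1$ is realised by a $d$-dimensional flag complex.
\end{prop}

\begin{proof}
Start with the boundary of the $(p+1)$-dimensional cross-polytope, a flag $p$-sphere with vertices $x_0^\pm, \dotsc, x_p^\pm$. For $j = 0, \dotsc, p$ in turn, apply Lemma~\ref{thm:toggle} with the vertex $x_j^+$ to the faces that contain $x_0^-, \dotsc, x_{j-1}^-$ but not $x_j^-$. This collapses the set of all faces, starting with the pair $\emptyset \subset \{x_0^+\}$. So the sphere is $p$-tame, with $K$ consisting of the vertex $x_0^+$. By Lemmas~\ref{thm:tame} and~\ref{thm:descent}, it realises the ladder $[0,1), \dotsc, [p, p+1)$.

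Suppose that $\Delta$ is $m$-tame, where $m \leq p$, and realises a ladder in which $I_i = [i, i+1)$ for $i < m$. We claim that:
\begin{itemize}
\item if $a_m = m$, then $\phi_E(\Delta)$ realises the ladder obtained by lengthening $I_m$ by one and moving the later bars one step to the right;
\item $\phi_{E \setminus K}(\Delta)$ realises the ladder obtained by moving $I_m, \dotsc, I_p$ one step to the right.
\end{itemize}
Proposition~\ref{thm:thicken} gives the required groups and maps for $t \geq m$. The new complex is again $m$-tame, so for $t < m$ the homology of its $G_t$ is free and concentrated in degree $t$. These groups are non-zero, by repeated use of Lemma~\ref{thm:descent} starting from degree $m$. This proves the claim.

Now take $m = p, p-1, \dotsc, 0$ in turn, recalling that an $m$-tame complex is $(m-1)$-tame. Use the first operation until $I_m$ has the desired length. Then, if $m \geq 1$, use the second until the gap between $I_{m-1}$ and $I_m$ is as desired. Later steps do not alter this length or this gap. Each step raises both the dimension and the end of the last bar by one, so we obtain a flag complex of dimension $b_p - a_0 - 1$ that realises the given ladder shifted to start at $0$. Apply Lemma~\ref{thm:elementary}(ii) with $a = a_0$, and then take $d + 1 - b_p$ cones.
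\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
We begin with (c). If an $i$-bar starts at $a$, with $i \geq 1$, then $A_i(a) > 0$, so $B_{i-1}(a) > 0$ by part (a). Conversely, if $S$ satisfies the condition, then each of its bars is the last bar of a ladder contained in $S$. Realise these ladders by Proposition~\ref{thm:ladder}, and glue the complexes together by Lemma~\ref{thm:elementary}(iii). If $S$ is empty, take a simplex.

For (b), note that there are only finitely many ladders with $b_p \leq d+1$. Fix a $d$-dimensional flag complex realising each one, and let $N$ be the largest multiplicity of any bar in these complexes. There are $\binom{d+2}{2}$ possible intervals, and we put $c_d \coloneqq \binom{d+2}{2} N$.

Take a multiset satisfying the hypothesis, and treat its members as distinct objects. For each $i \geq 1$, list the $i$-bars in order of their starting points. If the $j$th starts at $a$, then at least $c_d \, j$ of the $(i-1)$-bars have ended by $a$. So we can greedily give each $i$-bar $c_d$ \emph{children}: these are $(i-1)$-bars that end no later than it starts, and no bar is a child of two others.

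Choose a bar $I_p$ of largest degree. Among its children there is a set $S_{p-1}$ of $N$ bars with the same interval; choose $I_{p-1} \in S_{p-1}$. Choose $S_{p-2}$ and $I_{p-2}$ among the children of $I_{p-1}$ in the same way, and continue down to $I_0$. The result is a ladder. Its complex has one copy of $I_p$, and $n_i$ copies of $I_i$ for $i < p$, where $1 \leq n_i \leq N$. Remove $I_p$ from the multiset, along with $n_i$ members of each $S_i$, including $I_i$ itself.

No remaining bar has $I_p$ as a child, and every other removed bar is the child of a removed bar. So all remaining bars keep their children, and we can repeat until nothing is left. The multiset is therefore a sum of barcodes of $d$-dimensional flag complexes, and Lemma~\ref{thm:elementary}(iii) completes the proof.
\end{proof}

\begin{rmk} \label{thm:planes}
An exact description of the multiplicities must be difficult. Let $q \geq 2$ and $n = q^2+q+1$, and consider the multiset with $n-1$ copies of the $0$-bar $[0,q)$ and $q^3$ copies of the $1$-bar $[q,q+1)$. This is the barcode of a $q$-dimensional simplicial complex if and only if there is a projective plane of order $q$.

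Indeed, the $0$-bars say that the complex is connected and has $n$ facets, all of dimension $q$, no two of which share an edge. Such a complex is homotopy equivalent to its vertex--facet incidence graph. If it has $f_0$ vertices, the remaining bars are therefore $nq + 1 - f_0$ copies of the $1$-bar $[q,q+1)$, and this number is $q^3$ exactly when $f_0 = n$. Since $n \binom{q+1}{2} = \binom{n}{2}$, that happens exactly when the facets are the lines of a projective plane.
\end{rmk}

\section{Complexes characterised by link conditions} \label{sec:families}

From now on $R$ may be a field or $\mathbb Z$. The following corollary lists every implication between vanishing conditions on co-skeletons.

\begin{crl} \label{thm:support}
Let $T$ be a set of pairs $(i,t)$ with $i \geq 0$ and $0 \leq t \leq d$. There is a $d$-dimensional polytopal complex with $T = \{(i,t) : i \geq 0, \ \tilde H_i(G_t) \neq 0\}$ if and only if, for every $(i,t) \in T$ with $i \geq 1$, there is some $(i-1,t') \in T$ with $t' < t$. In that case, one flag simplicial complex works for all $R$.
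\end{crl}

\begin{proof}
Necessity is Lemma~\ref{thm:descent}. For sufficiency, take the $i$-bar $[t,t+1)$ for each $(i,t) \in T$. The complex built in the proof of Theorem~\ref{thm:main}(c) has free integral homology in every $G_t$.
\end{proof}

In particular, whenever $0 \leq i \leq t \leq d$, there is a $d$-dimensional flag complex $\Delta_{i,t}$ whose set $T$ is $\{(j,j) : j < i\} \cup \{(i,t)\}$.

\subsection{Cohen--Macaulay complexes}

A pure complex is \emph{Cohen--Macaulay} if $\tilde H_i(\lk \sigma) = 0$ for every face $\sigma$ and every $i < \codim \sigma - 1$. \citet[Theorem~5.3]{Rowlands} showed that this is equivalent to purity together with the vanishing of $\tilde H_i(G_t)$ for $i < t$. For simplicial complexes, purity is not needed \citep{Dao}. The same is true in general, and no further saving is possible.

\begin{prop} \label{thm:CM}
A $d$-dimensional polytopal complex is Cohen--Macaulay if and only if $\tilde H_i(G_t) = 0$ for $0 \leq i < t \leq d$. None of these $\binom{d+1}{2}$ conditions follows from the others, even for flag complexes.
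\end{prop}

\begin{proof}
A facet of codimension $t \geq 1$ is an isolated point of $G_t$, which also contains a $d$-face. So the conditions imply purity, and Rowlands's theorem applies. The complex $\Delta_{i,t}$ fails the condition for $(i,t)$ and no other.
\end{proof}

\subsection{Leray complexes}

A complex is \emph{$r$-Leray} if $\tilde H_i(\lk \sigma) = 0$ for every face $\sigma$ and every $i \geq r$. \citet[Theorem~5.10]{Rowlands} showed that this is equivalent to the vanishing of the homology of every co-skeleton in every degree $i \geq r$. In fact one degree is enough.

\begin{thm} \label{thm:Leray}
Let $0 \leq r \leq d$. A $d$-dimensional polytopal complex $X$ is $r$-Leray if and only if
\begin{equation*}
\tilde H_r(\skel^c_k X) = 0 \qquad \text{for $k = -1, \dotsc, d-r-1$.}
\end{equation*}
Any set of co-skeleton homology groups whose vanishing characterises the $r$-Leray property, even among $d$-dimensional flag complexes, must include these $d-r+1$ groups.
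\end{thm}

\begin{proof}
The forward direction is part of Rowlands's theorem. Conversely, the condition says that $\tilde H_r(G_t) = 0$ for $r \leq t \leq d$. This also holds for $t < r$, since $\dim G_t \leq t$, and for $t = d+1$. Lemma~\ref{thm:descent} then shows that $\tilde H_r(\lk \sigma) = 0$ for all $\sigma$, and that $\tilde H_{r+1}(G_t) = 0$ for all $t$. Repeating the argument in each higher degree shows that $X$ is $r$-Leray.

For the last statement, Corollary~\ref{thm:support} gives an $r$-Leray flag complex with $T = \{(j,j) : j < r\}$, so a characterising set contains no group $\tilde H_j(G_j)$ with $j < r$. For $r \leq t \leq d$, the complex $\Delta_{r,t}$ is not $r$-Leray, so the set must contain $\tilde H_r(G_t)$.
\end{proof}

\subsection{Stacked balls}

A $d$-dimensional homology ball is \emph{$s$-stacked} if all its faces of dimension at most $d-s-1$ lie in its boundary. \citet[Theorem~5.11]{Rowlands} showed that this holds if and only if $\tilde H_j(G_j) = 0$ for all $j \geq s$. Only the first of these groups matters.

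\begin{crl} \label{thm:stacked}
Let $0 \leq s \leq d$. A $d$-dimensional homology ball $X$ is $s$-stacked if and only if $\tilde H_s(\skel^c_{d-s-1} X) = 0$.
\end{crl}

\begin{proof}
The group in question is $\tilde H_s(G_s)$, so the condition is necessary. Since $X$ is Cohen--Macaulay, $\tilde H_s(G_t) = 0$ for $t \neq s$. If $\tilde H_s(G_s)$ vanishes as well, Lemma~\ref{thm:descent} gives $\tilde H_j(G_j) = 0$ for all $j \geq s$.
\end{proof}

\section{CAT(0) cubical complexes} \label{sec:CAT(0)}

A cubical complex $Q$ is \emph{CAT(0)} if it is simply connected and its vertex links are flag. Its \emph{crossing complex} $\cross(Q)$ is the nerve of its hyperplanes. We use the following facts, all collected in \citet[Section~6]{Rowlands}.
\begin{itemize}
\item The complex $Q$ is contractible. It embeds as a subcomplex of a cube $[0,1]^n$, in such a way that its hyperplanes are its intersections with the sets $\{x_j = \frac12\}$.
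\item For each face $S$ of $\cross(Q)$, the intersection $H_S$ of the hyperplanes in $S$ is a CAT(0) cubical complex. (We take $H_\emptyset = Q$.)
\item The complex $\cross(Q)$ is flag, of dimension $\dim Q - 1$, and every flag complex is a crossing complex.
\end{itemize}

\citet[Proposition~6.7]{Rowlands} proved that corresponding co-skeletons of $Q$ and $\cross(Q)$ are homotopy equivalent. To compare barcodes, we need equivalences that also respect the inclusions.

\begin{thm} \label{thm:CAT(0)}
Let $Q$ be a CAT(0) cubical complex of dimension $d \geq 1$, and let $\Delta \coloneqq \cross(Q)$. There are homotopy equivalences $G_t(Q) \to G_t(\Delta)$, for $0 \leq t \leq d$, that commute with the inclusions. Hence the long exact sequences of Theorem~\ref{thm:LES} for $Q$ and $\Delta$ are isomorphic for these $t$, and
\begin{equation} \label{eq:CAT(0)}
\bigoplus_{\sigma \in Q, \ \dim \sigma = k} \tilde H_i(\lk \sigma) \cong \bigoplus_{S \in \Delta, \ \dim S = k-1} \tilde H_i(\lk S) \qquad \text{for all $i$ and $0 \leq k \leq d$.}
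\end{equation}
Over a field, the barcodes of $d$-dimensional CAT(0) cubical complexes are exactly those of $(d-1)$-dimensional flag complexes. In particular, the sets of bars that occur are those that satisfy the condition of Theorem~\ref{thm:main}(c) and in which every bar has $b \leq d$.
\end{thm}

\begin{proof}
For a non-empty face $\sigma$ of $Q$, let $h(\sigma)$ be the set of hyperplanes that meet $\sigma$. This is a face of $\Delta$ with $\dim \sigma$ elements, so $h$ preserves both order and codimension. It thus restricts to maps $G_t(Q) \to G_t(\Delta)$ that commute with the inclusions.

For $S \in G_t(\Delta)$, the preimage of $\Delta_{\geq S}$ is the set of cubes that meet every hyperplane in $S$. By the map $\sigma \mapsto \sigma \cap H_S$, this is isomorphic to the poset of non-empty faces of $H_S$, which is contractible. So each restriction of $h$ is a homotopy equivalence. By the five lemma, $h$ induces isomorphisms on the homology of the pairs $(G_t, G_{t-1})$, and taking $t = d-k$ gives \eqref{eq:CAT(0)}.

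Both $G_d(Q)$ and $G_d(\Delta)$ are contractible, so $Q$ and $\Delta$ have the same barcode. The remaining statements follow from the third fact above and Theorem~\ref{thm:main}(c).
\end{proof}

For $k = 0$ and $Q$ without a cut vertex, \citet{AGM} proved more than \eqref{eq:CAT(0)}: they showed that $\Delta$ is homotopy equivalent to the wedge of the vertex links of $Q$.

\begin{rmk}
By \eqref{eq:CAT(0)}, any condition that asks for link homology to vanish in given degrees and codimensions holds for $Q$ if and only if it holds for $\Delta$. This contains the comparisons of the Cohen--Macaulay, Leray and stacked properties in \citet[Theorem~6.10]{Rowlands}. It also covers Serre's condition $(S_\ell)$ for $\ell \geq 2$, which asks that $\tilde H_{i-1}(\lk \sigma) = 0$ whenever $i < \min(\ell, \codim \sigma)$.

The Betti numbers of the co-skeletons alone cannot detect this condition. For $d \geq 2$, take $2c_d$ copies of the $0$-bar $[0,1)$, together with either the $1$-bar $[1,3)$ or the two $1$-bars $[1,2)$ and $[2,3)$. By Theorem~\ref{thm:main}(b), both multisets are barcodes of flag complexes. Their co-skeletons have the same Betti numbers, but by \eqref{eq:count} only the first satisfies $(S_2)$. Related examples appear in \citet{Holmes-Lyle}.
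\end{rmk}

\end{document}
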